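\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Qp}{\overline{\mathbb Q}_p}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Md}{\mathcal M^\dagger}

\title{An existence theorem for minimal slopes of $F$-isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An irreducible overconvergent $F$-isocrystal is determined by its minimal slope part. We prove a corresponding existence theorem on smooth varieties over finite fields. Let algebraic $p$-adic units of bounded degree be prescribed at the closed points. Suppose that on every curve they are the unit roots of an overconvergent $F$-isocrystal of bounded rank, tame after a fixed covering. Then they are the unit roots of an overconvergent $F$-isocrystal on the whole variety. The other Frobenius eigenvalues are not assumed to agree where two curves meet. For semisimple objects with algebraic eigenvalues, this reduces Tsuzuki's question on the essential image of the minimal slope functor to curves. The same theorem holds for $\ell$-adic sheaves.
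\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the construction of overconvergent $F$-isocrystals with a prescribed minimal slope part. We begin by describing the problem and the answer.

\subsection{Unit roots}
The following notation is used throughout.
\begin{itemize}
\item $k$ : a finite field of characteristic $p$, with an algebraic closure $\overline k$;
\item a variety : a smooth connected separated scheme of finite type over $k$;
\item a curve in a variety $X$ : a morphism $C\to X$ from a variety of dimension one;
\item $v$ : the $p$-adic valuation of $\Qp$.
\end{itemize}
All $F$-isocrystals have coefficients in $\Qp$.

A \emph{unit-root datum} $u$ on $X$ assigns to each closed point $x$ a finite multiset $u_x$ of elements of $\Qp$ of valuation $0$. Its cardinality may depend on $x$. Under pull back to a point $y$ above $x$, the members of $u_x$ are raised to the power $[k(y):k(x)]$.

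An overconvergent $F$-isocrystal $\Md$ on $X$ is \emph{effective} if all its Frobenius eigenvalues have valuation $\geq 0$. Those of valuation $0$ are its \emph{unit roots}, and they form a unit-root datum $u(\Md)$. We call $\Md$ \emph{reduced} if it is effective and semisimple and every irreducible constituent has generic minimal slope $0$.

\subsection{The existence problem}
Kedlaya's minimal slope conjecture \cite{KeN} was proved by Tsuzuki on curves and, as a statement on isomorphism classes, over finite fields \cite{Ts}. D'Addezio proved it in general \cite{DA}. It implies that a reduced $\Md$ is determined by $u(\Md)$. In \cite[\S 1.4]{Ts} Tsuzuki asks which unit-root convergent $F$-isocrystals occur as minimal slope parts, and he expects consequences for $\ell$-adic sheaves.

The basic existence theorem in higher dimension is due to Drinfeld \cite[Theorem 2.5]{Dr}, following Wiesend \cite{Wi}. It glues lisse sheaves on the curves in $X$ which become tame on a fixed covering. Kerz and Saito \cite{KS} treated bounded wild ramification in rank one. Kedlaya's construction of crystalline companions \cite{Ke2} carries Drinfeld's theorem over to $F$-isocrystals, and Grubb, Kedlaya and Upton \cite{GKU} test the overconvergence of a given convergent $F$-isocrystal on curves.

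In all of these works the whole characteristic polynomial of Frobenius is given at every point. In Tsuzuki's question only its unit roots are given. The minimal slope theorem supplies the other roots on each curve separately, but it does not say that two curves through a point supply the same ones.

\subsection{Results and strategies}
Our main result is that no such agreement has to be assumed.

\begin{theorem}\label{main}
Let $u$ be a unit-root datum on a variety $X$ whose members are algebraic numbers. Then $u=u(\Md)$ for an effective overconvergent $F$-isocrystal $\Md$ on $X$ if and only if there are an integer $r$ and a dominant \'etale morphism $X'\to X$ such that
\begin{enumerate}
\item[(a)] every member of $u$ has degree $\leq r$ over $\mathbb Q$;
\item[(b)] for every curve $C$ in $X$ there is an effective overconvergent $F$-isocrystal $\Md_C$ on $C$ of rank $\leq r$ with $u(\Md_C)=u|_C$;
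\item[(c)] $\Md_C$ can be chosen tame whenever $C\to X$ factors through $X'$.
\end{enumerate}
In this case $\Md$ can be chosen reduced. It is then unique up to isomorphism, and its rank is at most $r$.
\end{theorem}

We do not assume that $u$ comes from a convergent $F$-isocrystal on $X$, nor that the set where its cardinality drops is Zariski closed. When $u$ does come from such an object, we obtain a criterion for the essential image.

\begin{corollary}\label{image}
Let $\mathcal L\neq 0$ be a semisimple unit-root convergent $F$-isocrystal on $X$ with algebraic Frobenius eigenvalues. The following are equivalent.
\begin{enumerate}
\item[(i)] $\mathcal L$ is the first step of the slope filtration of an overconvergent $F$-isocrystal on $X$.
\item[(ii)] The Frobenius eigenvalues of $\mathcal L$ satisfy {\rm (a), (b), (c)}, with each $\Md_C$ admitting a slope filtration.
\end{enumerate}
\end{corollary}

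There is also a statement in which no isocrystal appears.

\begin{corollary}\label{ladic}
Let $\ell\neq p$ be a prime, and transport $v$ to $\Ql$ by an isomorphism $\Qp\cong\Ql$. Then Theorem \ref{main} holds for lisse Weil $\Ql$-sheaves in place of overconvergent $F$-isocrystals.
\end{corollary}

The proof is carried out with $\ell$-adic companions, by induction on the dimension. Among the unit roots of an irreducible sheaf with connected monodromy there is generically the value of an extremal weight. Such an eigenvalue depends nontrivially on every simple factor of the monodromy group. Together with the minimal slope theorem, this first shows that the sheaves on all curves are defined over one $\ell$-adic field (Proposition \ref{field}).

We then compare the sheaves on one family of curves with the sheaves on many hypersurfaces. The former vary in a space of finite dimension. Each hypersurface imposes an equation on this space, saying that two matrices have a common eigenvalue. We show that the Frobenius elements on successive hypersurfaces can be moved independently. Hence all but boundedly many of these equations hold identically. A Goursat argument then shows that the monodromy on all general hypersurfaces comes from finitely many global representations (Proposition \ref{finite}). This recovers $u$ up to roots of unity, and we remove these at the end.

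The use of a tame family of curves and the arguments of Section \ref{desc} follow Wiesend and Drinfeld. Goursat's lemma is used in the manner of Katz \cite[\S 1.8]{Ka}.

\subsection{Further problems}
Theorem \ref{main} does not settle Tsuzuki's question on a curve. There the irreducible objects are parametrized by cuspidal automorphic representations \cite{Ab}, but we give no intrinsic description of their unit roots. Condition (c) is Drinfeld's tameness condition, and it cannot simply be omitted (see \ref{example}). We do not know whether, in Theorem \ref{main}, it can be replaced by a bound on Swan conductors, or whether (a) follows from (b) and (c).

\subsection{Structure of this paper}
Section \ref{unit} studies unit roots of $\ell$-adic sheaves and their relation to extremal weights. Section \ref{desc} reduces the theorem to a statement on a variety dominating $X$. Section \ref{hyp} contains the finiteness result for hypersurfaces. The proofs are completed in Section \ref{end}.

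\section{Unit roots of lisse sheaves}\label{unit}

Here we translate the problem into the $\ell$-adic language. Fix a prime $\ell\neq p$ and identify $\Qp$ with $\Ql$ as abstract fields. A \emph{sheaf} is a lisse Weil $\Ql$-sheaf. The terms effective, reduced and unit root, and the notation $u(V)$, apply to sheaves by means of $v$. Monodromy groups are Zariski closures.

\subsection{Known results}
We use the following facts on a variety $X$.
\begin{enumerate}
\item[(F1)] Matching Frobenius eigenvalues gives a bijection between semisimple overconvergent $F$-isocrystals and semisimple sheaves, up to isomorphism. It preserves irreducibility, and on curves it preserves tameness \cite{La,Ab,AE,Ke1,Ke2}. An irreducible sheaf is a constant twist of an \'etale sheaf whose Frobenius polynomials have coefficients in one number field \cite[1.3.4]{De}, \cite{De2}. A sheaf of rank one becomes constant on a finite covering.
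\item[(F2)] The Newton polygon of a sheaf is constant on a dense open subset and rises under specialization. If $V$ is effective and $u(V)$ has constant cardinality, then $u(V)$ is the system of Frobenius eigenvalues of a $p$-adic representation $R(V)$ of $\pi_1(X)$. This is the unit-root part of the companion of $V^{\rm ss}$. See (F1) and \cite[\S\S 3, 4]{KeN}.
\item[(F3)] If moreover $V$ is irreducible and reduced, then $R(V)$ is irreducible and determines $V$ \cite[Theorem 1.4, Proposition 6.2]{Ts}, \cite{DA}.
\item[(F4)] Let $U\subset X$ be dense open, and let $\pi_1(U)\to\Gamma$ be a surjection onto a compact $\ell$-adic or $p$-adic Lie group. Call a curve $C$ in $X$ \emph{full} if it meets $U$ and $\pi_1(C\times_XU)\to\Gamma$ is surjective. There is a full curve through any finite set of closed points of $X$, with trivial residue extensions and prescribed tangent directions. This is \cite[Theorem 2.15]{Dr}, since the Frattini subgroup of $\Gamma$ is open.
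\item[(F5)] For a semisimple sheaf, the identity component of the geometric monodromy group is the derived group of the identity component of the arithmetic one \cite[1.3.9]{De}.
\end{enumerate}

\subsection{Reduced sheaves}
For an effective sheaf $V$, let $V^\flat$ be the sum of its irreducible constituents of generic minimal slope $0$. It is reduced, and $u(V^\flat)=u(V)$ by (F2).

\begin{lemma}\label{red}
Let $V$ and $V'$ be reduced sheaves on $X$.
\begin{enumerate}
\item The pull back of $V$ by a dominant morphism of varieties is reduced.
\item If $u(V)=u(V')$ on a dense open subset, then $V\cong V'$.
\item If $u(V)$ and $u(V')$ agree up to roots of unity at every closed point of a dense open subset, then $V\cong V'$ on a finite \'etale covering of $X$.
\item Every direct summand of $R(V)$, on a dense open subset, is $R(V_1)$ for a direct summand $V_1$ of $V$.
\end{enumerate}
\end{lemma}

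\begin{proof}
(1) A dominant morphism has open image on fundamental groups. On a Galois covering the constituents of an irreducible sheaf are conjugate, so they have the same generic Newton polygon.

(2) and (4) follow from (F3) and the Chebotarev density theorem.

(3) Pass to a covering of a dense open subset on which lattices in $R(V)$ and $R(V')$ are trivial modulo $p^2$. The unit roots then lie in the torsion free group $1+p^2\overline{\mathbb Z}_p$, so they agree exactly. By (1) and (2), $V$ and $V'$ are isomorphic on an open subgroup of $\pi_1(X)$.
\end{proof}

\subsection{Extremal eigenvalues}
Let $\mathbf G$ be a connected reductive group over $\Ql$, and $W$ an irreducible representation. The \emph{extremal weights} of $W$ are the Weyl conjugates of its highest weight. For $g$ in a maximal torus put
$$
 e_W(g,T)=\prod_{\mu\ \mathrm{extremal}}(T-\mu(g)).
$$
The coefficients are Weyl invariant, so they extend to regular class functions on $\mathbf G$.

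\begin{lemma}\label{ext}
\begin{enumerate}
\item For every $g\in\mathbf G$, the smallest valuation of an eigenvalue of $g$ on $W$ is attained at a root of $e_W(g,T)$.
\item Let $W'$ be irreducible. If $e_W(g,T)$ and $e_{W'}(g,T)$ have a common root for a Zariski dense set of $g$, then $W\cong W'$.
\item Let $\widetilde{\mathbf S}$ be an almost simple normal subgroup of $\mathbf G$ acting nontrivially on $W$. For $g_0\in\mathbf G$ and a finite set $\Sigma\subset\Ql$, there is $s\in\widetilde{\mathbf S}$ such that $e_W(sg_0,T)$ has no root in $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may take $g$ in the torus. The function $\mu\mapsto v(\mu(g))$ is linear, and every weight lies in the convex hull of the extremal ones.

(2) The resultant vanishes on $\mathbf G$, hence on the torus. So $W$ and $W'$ have an extremal weight in common.

(3) Multiplying $g_0$ by an element of $\widetilde{\mathbf S}$, we may assume that it lies in the product of the connected center and the other almost simple factors. For $s$ in a maximal torus of $\widetilde{\mathbf S}$, the roots have the form $\mu(s)c_\mu$ with constants $c_\mu\neq0$. Every extremal $\mu$ is nontrivial on this torus, so a general $s$ works.
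\end{proof}

\subsection{The field of traces}

\begin{proposition}\label{field}
Let $V$ be a reduced sheaf whose unit roots all lie in a finite extension $E_0$ of $\mathbb Q_\ell$. Then all Frobenius traces of $V$ lie in $E_0$.
\end{proposition}

\begin{proof}
We may assume that $V$ is irreducible. Let $\tau\in\mathrm{Gal}(\Ql/E_0)$. Take a finite \'etale covering on which $V\oplus V^\tau$ has connected monodromy group $\mathbf G$, and let $W$ be an irreducible constituent of $V$ there.

By Lemmas \ref{red} (1) and \ref{ext} (1), at every closed point $x$ of a dense open subset some root of $e_W(F_x,T)$ is a unit root. It is fixed by $\tau$, so it is also a root of $e_{W^\tau}(F_x,T)$. These Frobenius elements are Zariski dense in $\mathbf G$, so $W\cong W^\tau$ by Lemma \ref{ext} (2).

Thus $V$ and $V^\tau$ are isomorphic on the covering, and they have the same Newton polygon at every point. In particular $V^\tau$ is reduced. The unit roots of $V$ are fixed by $\tau$, so they occur with their multiplicities among the eigenvalues of $V^\tau$. Counting gives $u(V)=u(V^\tau)$, and hence $V\cong V^\tau$ by Lemma \ref{red} (2).
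\end{proof}

\section{Descent}\label{desc}

From here through \ref{exact}, $u$ satisfies (a), (b) and (c). We say that $u$ is \emph{realized} on a variety $Y$ over $X$ if $u|_Y=u(W)$ for an effective sheaf $W$ on $Y$. We show that it suffices to realize $u$ on some variety dominating $X$.

\subsection{The choice of $\ell$}\label{choice}
Let $x_0$ be a closed point where $u$ has maximal cardinality. Choose $\ell\neq p$ such that the members of $u_{x_0}$ are units at all places above $\ell$. For a curve $C$ in $X$, let $V_C$ be the unique reduced sheaf with $u(V_C)=u|_C$. It has rank $\leq r$.

If $C$ passes through $x_0$, then every constituent of $V_C$ has a unit root above $x_0$, by (F2) and maximality. A constant twist of an \'etale sheaf which has an $\ell$-adic unit as an eigenvalue is \'etale. So $V_C$ is \'etale by (F1). Every closed point lies on such a curve, so all members of $u$ are $\ell$-adic units. It follows that every reduced sheaf realizing $u$ on a variety over $X$ is \'etale.

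A local field of characteristic zero has finitely many extensions of degree $\leq r$. A semisimple representation of dimension $\leq r$ with traces in such a field is defined over any extension of degree $r!$ \cite[Lemma 2.7]{Dr}. By (a) and Proposition \ref{field}, all the $V_C$ are therefore defined over one finite extension $E$ of $\mathbb Q_\ell$. Let $O$ be its ring of integers.

\subsection{Extension and descent}

\begin{lemma}\label{extend}
Let $V$ be a reduced sheaf realizing $u$ on a dense open subset $U$. Then $V$ has rank $\leq r$, extends to $X$, and realizes $u$ on $X$.
\end{lemma}

\begin{proof}
Shrink $U$ so that $V$ has constant Newton polygon. Let $C$ be a full curve for the monodromy of $V$. Then $V$ is reduced on $C\times_XU$, so it is isomorphic to $V_C$ there. In particular it has rank $\leq r$ and is unramified on $C$.

If $V$ did not extend, there would be a closed point of $X$ and a tangent direction such that $V$ ramifies on every curve with this direction meeting $U$ \cite[\S 5]{Dr}. This contradicts (F4). Finally $V|_C\cong V_C$ for every full curve, and full curves pass through all closed points.
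\end{proof}

\begin{lemma}\label{rep}
Suppose that $u$ has constant cardinality $m$. Let $\pi:Y\to X$ be finite \'etale, and let $R$ be a $p$-adic representation of $\pi_1(Y)$. Suppose that at each closed point of $Y$ every member of $u$ is an eigenvalue of $R$. Then $u$ is the system of eigenvalues of a semisimple $p$-adic representation of $\pi_1(X)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the image of $\pi_1(X)$ in $\pi_*R\oplus\pi_*\Qp$. If the Frobenius element of a point over a finite field is close to $1$ in $\Gamma$, then the point lifts to $Y$, and the members of $u$ at it are $p$-adically close to $1$.

Let $C$ be a full curve. By Chebotarev, the kernel of $\pi_1(C)\to\Gamma$ acts unipotently on the semisimple representation $R(V_C)$. Being normal, it acts trivially. As in \ref{choice}, all the $R(V_C)$ are defined over the ring of integers $O_p$ of one finite extension of $\mathbb Q_p$.

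By (F4), for every finite set of closed points there is thus an element of $\mathrm{Hom}(\Gamma,\GL_m(O_p))$ with eigenvalues $u$ at these points. This space is compact, because $\Gamma$ is topologically finitely generated. So one element works at all points, and we take its semisimplification.
\end{proof}

For a finite \'etale morphism $\pi$, define $\pi_*u$ by the usual formula for the Frobenius eigenvalues of an induced representation.

\begin{proposition}\label{descent}
In each of the following cases, $u$ is realized on $X$ by a reduced sheaf of rank $\leq r$.
\begin{enumerate}
\item $u$ is realized on a variety $Y$ dominating $X$.
\item There are a dense open $X_1\subset X$ and a finite \'etale $\pi:X_1\to U$ such that $\pi_*u$ is realized on $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W$ be a reduced sheaf giving the realization. By Lemma \ref{extend} we may shrink $X$, so we assume that $W$ has constant Newton polygon.

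(1) Replace $Y$ by a subvariety which is generically finite and dominant over $X$. Purely inseparable morphisms change neither sheaves nor points, so we may assume that $\pi:Y\to X$ is finite \'etale. Lemma \ref{rep} gives a semisimple representation $L$ with eigenvalues $u$. It is a direct summand of $\pi_*\pi^*L\cong R(\pi_*W)$, and Lemma \ref{red} (4) applies.

(2) We may assume $X=X_1$. On the inverse image of any curve in $U$, the cardinality of $u$ is lower semicontinuous, and its sum over geometric fibers is constant. So $u$ has constant cardinality. Lemma \ref{rep}, applied to the identity covering and $R(\pi^*W)$, gives a semisimple $L$ with eigenvalues $u$. It is a direct summand of $\pi^*\pi_*L\cong R(\pi^*W)$, and we conclude as before.
\end{proof}

\section{Monodromy on general hypersurfaces}\label{hyp}

We prove by induction on $n=\dim X$ that $u$ is realized by a reduced sheaf of rank $\leq r$. For $n\leq1$ this follows from (b). Let $n\geq2$.

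After shrinking, $X$ is finite \'etale over an open subset of $\mathbb A^n$. The direct image of $u$ satisfies (a), (b), (c), with a larger $r$ and with a Galois closure of a component of $X'$. By Proposition \ref{descent} (2) we may thus assume that $X$ is open in $\mathbb A^n$ and that $X'\to X$ is finite \'etale. By Proposition \ref{descent} (1) it suffices to realize $u$ on a variety dominating $X$. In particular we may enlarge $k$.

\subsection{Settings}\label{set}
Let $S=\mathbb A^n\times(\mathbb A^n\setminus\{0\})$ be the space of parametrized lines $t\mapsto x+t\xi$, and put $K=k(S)$. Let $C'$ be a connected component of the inverse image in $X'$ of the generic line over $\overline K$.

The tame fundamental group of $C'$ is topologically finitely generated. So the intersection of the kernels of its homomorphisms to $\GL_r(O/\ell^2)$ defines a finite tame covering of $C'$. Spread out this covering over a variety $S'$ which is quasi-finite and flat over $S$. We obtain a family
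$$
 \mathcal C\to S'
$$
of smooth affine geometrically connected curves, with a flat morphism $\mathcal C\to X$.

Enlarging $k(S')$ and shrinking $S'$, we may assume that the family has a section. We may also assume that it and the family spreading out $C'$ have smooth compactifications with boundary finite \'etale over $S'$. We enlarge $k$ so that $S'$ is geometrically connected. Condition (c) and the surjectivity of specialization for tame fundamental groups \cite[XIII]{SGA} give the following property.
\begin{enumerate}
\item[(T)] For every point $s$ of $S'$ over a finite field, $V_{\mathcal C_s}$ has an $O$-lattice which is geometrically trivial modulo $\ell^2$.
\end{enumerate}

Let $\Delta$ be the maximal pro-$\ell$ quotient of the fundamental group of the geometric generic fiber of $\mathcal C$. It is a free pro-$\ell$ group, say on $m$ generators. By \cite[XIII, \S4]{SGA}, the corresponding groups of the fibers form a locally constant family, and the section gives a surjection $\pi_1(\mathcal C)\to\Delta\rtimes\pi_1(S')$. Let $a:\pi_1(S')\to\mathrm{Aut}(\Delta)$ be the action, and put
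$$
 \Pi=\Delta\rtimes\mathrm{Im}(a).
$$
This group has an open pro-$\ell$ subgroup, as $\mathrm{Aut}(\Delta)$ does. The image $\overline\Pi$ of $\pi_1(\mathcal C_{\overline k})$ contains $\Delta$. Its Frattini subgroup is open, since $H^1(-,\mathbb F_\ell)$ is finite for every finite \'etale covering of $\mathcal C_{\overline k}$.

\begin{definition}
A \emph{test} consists of an integer $d_0$ and finitely many irreducible schemes \'etale and of finite type over $\mathcal C_{\overline k}$. A smooth geometrically irreducible hypersurface $Z\subset\mathbb A^n$, defined over a finite extension of $k$, \emph{passes the test} if its degree is a prime $\geq d_0$ and its inverse image in each of these schemes is nonempty and irreducible.
\end{definition}

Given a test and a finite subset of $X(\overline k)$, there is a hypersurface through these points which passes the test. Indeed, in large degree Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jo} gives irreducibility away from the fibers above the base points, and those fibers have codimension $n\geq2$.

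We always include in a test the covering defined by the Frattini subgroup of $\overline\Pi$. To a hypersurface $Z$ passing it we attach the following objects.
\begin{itemize}
\item $V_Z$ : the reduced sheaf of rank $\leq r$ realizing $u$ on $Z\cap X$, which exists by induction;
\item $\mathbf G_Z$ : the identity component of its monodromy group;
\item $G_Z$ : the absolute Galois group of the function field of the inverse image of $Z$ in $\mathcal C$, viewed as an open subgroup of $\mathrm{Aut}(\overline K/k(S'))$;
\item $w_Z$ : the representation of $G_Z$ on $V_Z$;
\item $b_Z=(\gamma_Z,a):G_Z\to\Pi$ : the natural homomorphism.
\end{itemize}
The image of $b_Z$ is open and contains $\overline\Pi$.

\subsection{An independence lemma}
Put $\mathcal G=\mathrm{Aut}(\overline K/\overline k(S))$.

\begin{lemma}\label{indep}
Let $N\subset\mathcal G$ be a closed normal subgroup. Suppose that the prime $d=\deg Z$ divides the order of no finite quotient of $\mathcal G/N$. Then $N\cap G_Z$ has open image in the absolute Galois group of $\overline k(Z)$.
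\end{lemma}

\begin{proof}
Let $\Omega$ be the set of the $d$ points where the generic line meets $Z$. The group $\mathcal G$ acts transitively on it, so by hypothesis $N$ acts nontrivially.

Let $\widetilde Z$ be a connected finite \'etale covering of a dense open subset of $Z_{\overline k}$, and $\widetilde\Omega$ the inverse image of $\Omega$. Call a pair in $\widetilde\Omega$ \emph{separated} if its members have different images in $\Omega$. A parametrized line is determined by two distinct points and their two parameters. So the parametrized lines with two points of $\widetilde Z$ above distinct points of the line form an open subset of $\widetilde Z\times\widetilde Z\times\mathbb A^2$. This is irreducible, and hence $\mathcal G$ is transitive on separated pairs.

Some $\nu\in N$ and $z\in\widetilde\Omega$ give a separated pair $(z,\nu z)$. Conjugating $\nu$, we see that the members of every separated pair lie in one $N$-orbit. Therefore $N$ is transitive on $\widetilde\Omega$.

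As $\widetilde Z$ is arbitrary, the stabilizer in $N$ of a point of $\Omega$ maps onto the absolute Galois group of $\overline k(Z)$. The group $N\cap G_Z$ has finite index in such a stabilizer.
\end{proof}

\subsection{Finiteness of the simple factors}
A \emph{global factor} is a continuous homomorphism $\psi$ from an open subgroup of $\Pi$ to $\mathbf S_\psi(\Ql)$ with Zariski dense image, where $\mathbf S_\psi$ is a simple adjoint group. Let $\mathbf S$ be a simple adjoint quotient of $\mathbf G_Z$, and let $\overline w_Z:w_Z^{-1}(\mathbf G_Z)\to\mathbf S(\Ql)$ be the induced homomorphism. We say that $\mathbf S$ \emph{comes from} $\psi$ if, under some isomorphism $\mathbf S\cong\mathbf S_\psi$, we have $\overline w_Z=\psi\circ b_Z$ on an open subgroup of $G_Z$.

\begin{proposition}\label{finite}
There are a test and a finite set $\Psi$ of global factors such that, for every $Z$ passing the test, every simple adjoint quotient of $\mathbf G_Z$ comes from a member of $\Psi$.
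\end{proposition}

\begin{proof}
Suppose not. Put $D=1+(m+1)r^2$ and $M=D+r+1$.

\emph{Step 1: choice of hypersurfaces.}
We choose successively hypersurfaces $Z_i$ and simple adjoint quotients $\mathbf S_i$ of $\mathbf G_{Z_i}$, for $1\leq i\leq M$. We abbreviate the index $Z_i$ to $i$.

Given the earlier choices, let $N_i$ be the largest normal subgroup of $\mathrm{Aut}(\overline K/K)$ contained in
$$
 \mathcal G\cap\ker a\cap\bigcap_{j<i}(\ker b_j\cap\ker w_j).
$$
Each of these homomorphisms is defined on an open subgroup, and its image has an open pro-$\ell$ subgroup. Its kernel has finitely many conjugates. Hence $\mathcal G/N_i$ has an open pro-$\ell$ subgroup, and Lemma \ref{indep} applies to $N_i$ in all large prime degrees.

For each $j<i$ such that $\mathbf S_j$ comes from a global factor, fix one such factor. By our supposition we can choose $Z_i$ of large prime degree, and $\mathbf S_i$ coming from none of these. Since $b_j$ has open image, the factor from which $\mathbf S_j$ comes is unique up to isomorphism and restriction to an open subgroup. Consequently
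\begin{equation}\label{distinct}
 \text{no two of the $\mathbf S_i$ come from the same global factor.}
\end{equation}

Put $G=\bigcap_iw_i^{-1}(\mathbf G_i)$ and $\Lambda_i=N_i\cap G$. On $\Lambda_i$ the map $b_i$ takes values in $\Delta$. By Lemma \ref{indep} and (F5), $w_i$ maps every open subgroup of $\Lambda_i$ onto a group whose Zariski closure has identity component $\mathbf G_i^{\rm der}$.

Let $\widetilde{\mathbf S}_i\subset\mathbf G_i$ be the almost simple normal subgroup above $\mathbf S_i$. Choose an irreducible $\mathbf G_i$-constituent $W_i$ of $V_i$ on which it acts nontrivially.

\emph{Step 2: the equations.}
Let $\mathcal R$ be the compact space of pairs $(\rho,c)$, where $\rho:\Delta\to1+\ell^2M_r(O)$ is a continuous homomorphism and $c\in\GL_r(O)$. For $\sigma\in G$ define a function on $\mathcal R$ by
$$
 F_i(\sigma)(\rho,c)=\det e_{W_i}\bigl(w_i(\sigma),\,\rho(\gamma_i(\sigma))\,c\bigr).
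$$
We claim that, for every $\sigma\in G$, the functions $F_1(\sigma),\dots,F_M(\sigma)$ have a common zero.

By compactness the set of such $\sigma$ is closed. Let $S_G\to S'$ be a variety corresponding to $G$. After shrinking it, each $Z_i$ defines a section $P_i$ of $\mathcal C$ over $S_G$, and each $W_i$ is a reduced sheaf on $S_G$ with constant Newton polygon. By Chebotarev it suffices to treat a Frobenius element $\sigma$ at a closed point $s$ of $S_G$.

Add trivial summands to $V_{\mathcal C_s}$ so that its rank is $r$. By (T) it is a representation of $\Delta\rtimes\pi_1(s)$. Let $\rho$ be its restriction to $\Delta$, and $c$ the image of the Frobenius element of $\pi_1(s)$. The Frobenius element at $P_i(s)$ then acts by a conjugate of $\rho(\gamma_i(\sigma))c$.

By Lemma \ref{ext} (1), some root of $e_{W_i}(w_i(\sigma),T)$ is a unit root of $V_i$ at $P_i(s)$. It is therefore a member of $u$ at this point, and so an eigenvalue of $V_{\mathcal C_s}$ there. This proves the claim.

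\emph{Step 3: most equations hold identically.}
Let $O'$ be the ring of integers of a finite extension of $E$ over which all the $w_i$ and $e_{W_i}$ are defined. Send the generators of $\Delta$ to matrices $1+X_1,\dots,1+X_m$, where the $X_j$ are matrices of indeterminates, and regard the entries of $c$ as indeterminates too. After multiplication by a fixed constant, $F_i(\sigma)$ becomes an element of
$$
 A=O'[[X_1,\dots,X_m]][c].
$$
This is a Noetherian domain of dimension $D$. The element $F_i(\sigma)$ varies continuously in a finitely generated module over the compact ring $O'[[X_1,\dots,X_m]]$. So its membership in a given ideal is a closed condition on $\sigma$.

Put $\sigma_0=1$ and $J_0=0$. Suppose that $\sigma_{i-1}$ and the ideal $J_{i-1}$ are defined. For each of the finitely many minimal primes $\mathfrak p$ over $J_{i-1}$, consider the closed set
$$
 B_{\mathfrak p}=\{\lambda\in\Lambda_i\mid F_i(\lambda\sigma_{i-1})\in\mathfrak p\}.
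$$
Choose $\lambda_i\in\Lambda_i$ outside all the $B_{\mathfrak p}$ with empty interior. Put $\sigma_i=\lambda_i\sigma_{i-1}$ and $J_i=J_{i-1}+(F_i(\sigma_i))$.

Since $\lambda_i$ lies in the kernels of $b_j$ and $w_j$ for $j<i$, we have $F_j(\sigma_M)=F_j(\sigma_j)$. By Step 2, $J_M$ has a zero $(\rho,c)\in\mathcal R$, which we now fix. Inside the prime ideal of this point choose a chain
$$
 \mathfrak p_M\supset\mathfrak p_{M-1}\supset\dots\supset\mathfrak p_0=0
$$
with $\mathfrak p_i$ minimal over $J_i$. At most $D$ of these inclusions are strict. So the set $I$ of indices with $\mathfrak p_i=\mathfrak p_{i-1}$ has at least $r+1$ elements.

For $i\in I$ the element $\lambda_i$ lies in $B_{\mathfrak p_{i-1}}$, so this set has nonempty interior. Hence there are an open subgroup $\Lambda_i'\subset\Lambda_i$ and elements $g_i\in\mathbf G_i$, $h_i\in\GL_r$ such that
\begin{equation}\label{ident}
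 \det e_{W_i}\bigl(w_i(\lambda)g_i,\,\rho(b_i(\lambda))h_i\bigr)=0
 \quad\text{for all }\lambda\in\Lambda_i'.
\end{equation}

\emph{Step 4: construction of global factors.}
Fix $i\in I$. Shrink $\Lambda_i'$ so that it is normal in $G_i$ and the Zariski closure
$$
 \mathbf K_i\subset\GL_r\times\mathbf G_i
$$
of its image under $(\rho\circ b_i,w_i)$ is connected. The second projection of $\mathbf K_i$ is $\mathbf G_i^{\rm der}$. Denote the first by $\mathbf H_i$.

The identity (\ref{ident}) extends to $\mathbf K_i$. By Lemma \ref{ext} (3), $\mathbf K_i$ does not contain $1\times\widetilde{\mathbf S}_i$. The kernel of $\mathbf K_i\to\mathbf H_i$ is normal in $\mathbf G_i^{\rm der}$, so its image in $\mathbf S_i$ is trivial. We obtain a surjection $\theta_i:\mathbf H_i\to\mathbf S_i$ with
$$
 \overline w_i=\theta_i\circ\rho\circ b_i\quad\text{on }\Lambda_i'.
$$

Let $g\in G$ satisfy $b_i(g)=1$. The last formula gives $\overline w_i(g\lambda g^{-1})=\overline w_i(\lambda)$ for all $\lambda\in\Lambda_i'$. Since $\overline w_i(\Lambda_i')$ is Zariski dense in the adjoint group $\mathbf S_i$, we get $\overline w_i(g)=1$. Thus $\overline w_i=\psi_i\circ b_i$ on $G$, for a global factor $\psi_i$ defined on $b_i(G)$.

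\emph{Step 5: the contradiction.}
Let $\mathbf H$ be the Zariski closure of $\rho(\Delta)$. Since $b_i(G_i)\supset\Delta$, the group $b_i(\Lambda_i')$ is normal in $\Delta$. So $\mathbf H_i$ is normal in $\mathbf H$.

The connected group $\mathbf H^0$ preserves each of the finitely many simple adjoint quotients of $\mathbf H_i$. Its action by conjugation on $\mathbf S_i$ extends $\theta_i$ to a surjection $\theta_i:\mathbf H^0\to\mathbf S_i$. For $\delta$ in an open subgroup of $\Delta$, the elements $\psi_i(\delta)$ and $\theta_i(\rho(\delta))$ act in the same way by conjugation on the dense subgroup $\overline w_i(\Lambda_i')$. Hence they are equal.

The group $\mathbf H^0\subset\GL_r$ has at most $r$ simple adjoint quotients. So there are $i\neq j$ in $I$ and an identification $\mathbf S_i=\mathbf S_j$ under which $\theta_i=\theta_j$. Then $\psi_i=\psi_j$ on a characteristic open subgroup of $\Delta$. This subgroup is normal in $\Pi$ and has Zariski dense image. Comparing conjugation actions once more, we find $\psi_i=\psi_j$ wherever both are defined. This contradicts (\ref{distinct}).
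\end{proof}

\section{Proof of the main theorem}\label{end}

We keep the notation of Section \ref{hyp} and complete the induction.

\subsection{Realization up to roots of unity}\label{torsion}
Let $\mathbf Q$ be the product of the simply connected coverings of the groups $\mathbf S_\psi$, for $\psi\in\Psi$. An isogeny is a local isomorphism of $\ell$-adic Lie groups. So on a connected finite \'etale covering $Y$ of $\mathcal C$, the members of $\Psi$ lift to a homomorphism
$$
 \pi_1(Y)\to\mathbf Q(\Ql).
$$
Enlarge $k$ so that $Y$ is geometrically connected.

The group $\mathbf Q$ has finitely many irreducible representations of dimension $\leq r$. Let $\mathcal T$ be the corresponding finite set of sheaves on $Y$. Shrink $Y$ so that all of them have constant Newton polygons, and add $Y_{\overline k}$ to the test. Call a sheaf on $Y$ \emph{standard} if it has rank $\leq r$ and is a direct sum of constant twists of members of $\mathcal T$, each summand having minimal slope $0$. Write $Y_Z$ for the inverse image of $Z$ in $Y$.

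\begin{lemma}\label{standard}
For every $Z$ passing the test there is a standard sheaf $W_Z$ such that
\begin{enumerate}
\item $W_Z\cong V_Z$ on a variety which is dominant and generically finite over $Y_Z$;
\item at every closed point of $Y_Z$, $u$ and $u(W_Z)$ agree up to roots of unity.
\end{enumerate}
\end{lemma}

\begin{proof}
Proposition \ref{finite} gives a homomorphism $\mathbf Q\to\mathbf G_Z$. On an open subgroup of $G_Z$, the resulting representation differs from $w_Z$ by a homomorphism to the center of $\mathbf G_Z$. On each irreducible constituent this is a character, which is constant on a smaller open subgroup by (F1). This gives (1). The summands have minimal slope $0$ by Lemma \ref{red} (1).

For (2), take a curve $C$ mapping to $Y_Z$, passing through the given point, whose generic point lies in the image of the variety in (1). By Lemma \ref{red} (3), $V_C$ and $(W_Z|_C)^\flat$ are isomorphic on a finite \'etale covering of $C$.
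\end{proof}

\begin{lemma}\label{one}
There is a hypersurface $Z$ passing the test such that $u$ and $u(W_Z)$ agree up to roots of unity at every closed point of $Y$.
\end{lemma}

\begin{proof}
Enumerate $Y(\overline k)=\{y_0,y_1,\dots\}$. Choose $Z^{(j)}$ passing the test and containing the images of $y_0,\dots,y_j$.

Each summand of $W_{Z^{(j)}}$ has a unit root at $y_0$, and this is a member of $u_{y_0}$ up to a root of unity. So the twisting constants take finitely many values modulo roots of unity. For infinitely many $j$, the sheaves $W_{Z^{(j)}}$ therefore coincide up to constant twists of finite order of their summands. Any one of these has the required property, by Lemma \ref{standard} (2).
\end{proof}

\subsection{Removal of the roots of unity}\label{exact}
Let $Z$ be as in Lemma \ref{one}, and put $W=W_Z$. Each summand of $W$ has an $\ell$-adic unit as an eigenvalue, so $W$ is \'etale. After replacing $Y$ by a finite \'etale covering, a lattice in $W$ is trivial modulo $\ell^2$.

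The eigenvalues of a matrix congruent to $1$ modulo $\ell^2$ lie in the torsion free group $1+\ell^2\overline{\mathbb Z}_\ell$. Hence any group of such matrices has connected Zariski closure.

By Lemma \ref{standard} (1), there is a variety $T\to Y$ dominating $S'$ on which $u=u(W)$ exactly. The smooth family $Y\times_{S'}T\to T$ has a tautological section. Let $Y'$ be the component containing it. After shrinking $T$, the fibers of $Y'\to T$ are geometrically connected.

\begin{proposition}\label{realize}
The sheaf $W$ realizes $u$ on $Y'$.
\end{proposition}

\begin{proof}
Let $C$ be the fiber over a closed point of $T$. By Lemmas \ref{one} and \ref{red} (3), $V_C$ and $(W|_C)^\flat$ are isomorphic on an open subgroup of $\pi_1(C)$. By (T), the geometric monodromy group of $V_C\oplus W|_C$ is connected. So the isomorphism is equivariant for the whole geometric fundamental group, and it is defined after a finite extension of the constant field.

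The arithmetic monodromy group of $W|_C$ is also connected. So the irreducible constituents $W_j$ of $(W|_C)^\flat$ remain irreducible after this extension, and non-isomorphic ones remain non-isomorphic. It follows that
$$
 V_C\cong\bigoplus_jW_j\otimes\zeta_j,
$$
where $\zeta_j$ denotes the constant twist by a root of unity $\zeta_j$.

At the rational point of $C$ given by the section, $W_j$ has a unit root $\alpha$, because the Newton polygon of $W$ is constant. Then $\zeta_j\alpha$ is a member of $u$ at this point. By the choice of $T$ it is an eigenvalue of $W$. Thus $\zeta_j\in1+\ell^2\overline{\mathbb Z}_\ell$, and $\zeta_j=1$. Hence $u|_C=u(W|_C)$.
\end{proof}

Since $Y'$ dominates $X$, Proposition \ref{descent} completes the induction.

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{ladic}]
Under (a), (b), (c) we have constructed a reduced sheaf of rank $\leq r$ realizing $u$. It is unique by Lemma \ref{red} (2), and $\Md$ is its crystalline companion.

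Conversely, suppose $u=u(\Md)$, where we may take $\Md$ reduced. Each constituent has an algebraic eigenvalue at some point. By (F1) it is therefore a twist, by an algebraic constant, of an object whose Frobenius polynomials are defined over a number field. This gives (a), and (b) is clear. For (c), take a covering which trivializes modulo $\ell$ lattices in the \'etale companions of the untwisted constituents.

Corollary \ref{ladic} follows from the theorem by (F1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{image}]
The constituents of an object with constant Newton polygon have constant Newton polygons. Thus (i) implies (ii), by the converse just proved.

Assume (ii), and let $\Md$ be the reduced object given by Theorem \ref{main}. On a curve $C$ which is full in the sense of Lemma \ref{extend}, it is a direct summand of the semisimplification of $\Md_C$. Any two closed points lie on such a curve. So $\Md$ has constant Newton polygon and admits a slope filtration. The first step is semisimple by (F3) and has the same Frobenius eigenvalues as $\mathcal L$. It is isomorphic to $\mathcal L$ by Chebotarev.
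\end{proof}

\subsection{Example}\label{example}
We show that (a) and (b) alone are not sufficient. Enumerate the closed integral curves in $\mathbb A^2$ as $C_1,C_2,\dots$. Choose distinct closed points $x_i\notin C_1\cup\dots\cup C_i$. Choose polynomials $f_i$ vanishing on $C_1,\dots,C_i$ and at $x_1,\dots,x_{i-1}$, with $\mathrm{tr}_{k(x_i)/\mathbb F_p}f_i(x_i)\neq0$. Fix a nontrivial character $\chi$ of $\mathbb F_p$. For a set $I$ of positive integers put
$$
 u^I_x=\Bigl\{\chi\Bigl(\mathrm{tr}_{k(x)/\mathbb F_p}\sum_{i\in I}f_i(x)\Bigr)\Bigr\}.
$$
On each curve the sum is finite. So $u^I$ is realized there by an Artin--Schreier object of rank one, and (a) and (b) hold.

If $i$ is the least index at which $I$ and $I'$ differ, then $u^I_{x_i}\neq u^{I'}_{x_i}$. Hence there are uncountably many data $u^I$. One which is realized on $\mathbb A^2$ comes from a character of $\pi_1(\mathbb A^2)$ of order dividing $p$, and there are only countably many of those.

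\end{document}
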